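\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{\bf A Short Proof of the Atomic Characterization of Hardy Spaces
Associated with Ball Quasi-Banach Function Spaces and Generalized Herz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Atomic decompositions of the Hardy spaces $H^p(\rn)$ go back to Coifman
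\cite{Co} and Latter \cite{La}. In 2017, Sawano et al.\ \cite{SHYY} extended
them to the Hardy space $H_X(\rn)$ built on a ball quasi-Banach function
space $X$, assuming a vector-valued maximal inequality on $X$ and a maximal
inequality on an associate space. In 2022, Li, Yang, and Huang \cite{LYH}
studied the Hardy spaces built on the generalized Herz spaces of Rafeiro and
Samko \cite{RS}. Since the associate space of a global Herz space was not
known, they proved an atomic characterization of $H_X(\rn)$ in which any
norming space may take its place \cite[Theorem 4.3.16]{LYH}.

The preface of \cite{LYH} singles out this result. We regard it, together
with its Herz space forms \cite[Theorems 4.3.3 and 4.3.14]{LYH}, as the main
theorem of that book. The proof there quotes from \cite{SHYY} both the
decomposition into atoms and the maximal function characterization. Its
application to global Herz spaces also needs a chapter on block spaces and
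their duals.

The difficult half of any such theorem is the construction of bounded atoms.
The textbook method compares Calder\'on--Zygmund decompositions at
consecutive heights and corrects them by polynomials \cite[Chapter III]{St}.
Calder\'on \cite{Ca} instead cut a reproducing formula into pieces; see also
Wilson \cite{Wi} for a short treatment of $H^p(\rn)$. The arguments closest
to ours are those of Dekel et al.\ \cite{DKKP} and Song and Yan \cite{SY}.
There an atom comes from a piece of the upper half-space cut out by two level
sets and by several Whitney balls. In \cite{DKKP}, bounding such a piece
takes three successive lemmas, with case analyses and a count of neighboring
balls. Both papers work with level sets of finite measure, which are not
available for a general $X$.

This article gives a short and self-contained proof of the whole theorem.
It rests on two observations.
\begin{enumerate}
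\item[(a)] The pieces need not be estimated directly. One telescoping identity
bounds the part of the reproducing formula lying above a single Lipschitz
graph. If tents are added under the graph one at a time, each atom is the
difference of two functions bounded in this way.
\item[(b)] The space $X$ is needed only to pass from one weighted inequality
to a norm inequality. This step is immediate from the hypotheses of
\cite{LYH}. For local Herz spaces it can be checked on annuli, and for global
Herz spaces it then follows by translation.
\end{enumerate}
The deepest result we use is the Hardy--Littlewood maximal theorem on Lebesgue
spaces. We need no vector-valued inequality, equivalence of maximal functions,
density argument in $H_X(\rn)$, or block space. The proof also yields the
molecular characterization and removes the restriction $s<q$ imposed on Herz
spaces in \cite{LYH}. The other topics of that book, such as commutators and
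Littlewood--Paley functions, are not treated here.

Several ingredients are borrowed. The identity \eqref{tele} and its use through
telescoping are from \cite{DKKP}. Successive removal of regions appears in
\cite{DKKP,SY}, and one step of \cite{DKKP} also subtracts two bounded pieces.
Pointwise control of the coefficients is a feature of the classical
construction \cite{St}. Weighted estimates for atoms are classical \cite{ST},
and passing from weights to norms is the idea of extrapolation; see \cite{CW}
for its use in variable Hardy spaces. The splitting into annuli is the usual
one for Herz spaces \cite{RS}, and the splitting of a molecule into atoms
follows Taibleson and Weiss \cite{TW}. Our contribution is the reduction of
the proof to (a) and (b).

The article has four sections. In Section \ref{s1}, we formulate the property
in (b) and verify it for all the spaces concerned. Section \ref{s2} proves the
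atomic characterization, and Section \ref{s3} the molecular one. In Section
\ref{s4}, we specialize both to generalized Herz--Hardy spaces.

We close with some conventions. Let $\mathbb N:=\{1,2,\ldots\}$ and
$\mathbb Z_+:=\mathbb N\cup\{0\}$. We write $A\lesssim B$ if $A\le CB$ with $C$
depending only on the fixed spaces and exponents, and $r'$ for the conjugate
exponent of $r$. A ball $B=B(x_B,r_B)$ is open, $S_0(B):=B$, and
$S_k(B):=2^kB\setminus2^{k-1}B$ for $k\in\mathbb N$. We put
$\phi_t:=t^{-n}\phi(\cdot/t)$, $\|\cdot\|_r:=\|\cdot\|_{L^r(\rn)}$, and
$0\cdot\infty:=0$. The uncentered Hardy--Littlewood maximal operator is $\mc$,
and $\mc^{(u)}w:=[\mc(|w|^u)]^{1/u}$. Results of \cite{LYH} are numbered as in
its arXiv version of March 2022.

\section{Ball Quasi-Banach Function Spaces and Generalized Herz Spaces}
\label{s1}

This section isolates the property of $X$ on which the proof depends. We derive
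it from the hypotheses of \cite{LYH} and then check it directly for Herz spaces.

\subsection{Ball Quasi-Banach Function Spaces}

We start with a definition from \cite{SHYY}.

\begin{definition}
A quasi-normed linear space $X$ of measurable functions on $\rn$, with
$\|f\|_X\in[0,\infty]$ defined for every measurable $f$, is a \emph{ball
quasi-Banach function space} if
\begin{enumerate}
\item[(i)] $\|f\|_X=0$ only when $f=0$ almost everywhere;
\item[(ii)] $\|g\|_X\le\|f\|_X$ when $|g|\le|f|$ almost everywhere;
\item[(iii)] $\|f_m\|_X\uparrow\|f\|_X$ when $0\le f_m\uparrow f$ almost
everywhere;
\item[(iv)] $\one_B\in X$ for every ball $B$.
\end{enumerate}
\end{definition}

By (i) and (ii), a function of finite quasi-norm is finite almost everywhere.
From now on,
$$s\in(0,1],\qquad r\in(1,\infty],\qquad u:=(r/s)'\in[1,\infty).$$
The next assumption consists of hypotheses (ii) and (iii) of
\cite[Theorem 4.3.16]{LYH}.

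\begin{assumption}\label{ass}
There are a linear space $Y$ of measurable functions with a seminorm
$\|\cdot\|_Y$ and a constant $C$ such that, for every measurable $f$,
$$C^{-1}\left\||f|^{1/s}\right\|_X^s\le\sup\{\|fg\|_1:\ \|g\|_Y=1\}
\le C\left\||f|^{1/s}\right\|_X^s,$$
and $\|\mc^{(u)}g\|_Y\le C\|g\|_Y$ for every $g\in L^1_{\rm loc}(\rn)$.
\end{assumption}

\begin{definition}
The space $X$ has \emph{property} $\mathrm W(s,r)$ if
$\|F\|_X\lesssim\|G\|_X$ for all measurable $F,G:\rn\to[0,\infty]$ such that
\begin{equation}\label{weight}
\int_{\rn}F^sw\le\int_{\rn}G^s\mc^{(u)}w
\qquad\text{for every nonnegative }w\in L^1_{\rm loc}(\rn).
\end{equation}
\end{definition}

\begin{lemma}\label{transfer}
Let $X$ be a ball quasi-Banach function space.
\begin{enumerate}
\item[\rm(i)] Assumption \ref{ass} implies $\mathrm W(s,r)$.
\item[\rm(ii)] If $X$ has $\mathrm W(s,r)$, then $\|\one_{\rn}\|_X=\infty$.
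\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $0\le G\in X$ and $h\in Y$. Then
$\int G^s|h|\lesssim\|G\|_X^s\|h\|_Y$. If $\|h\|_Y>0$, this follows by
normalizing $h$. If $\|h\|_Y=0$, take $g$ with $\|g\|_Y=1$, use
$|h|\le|h+\eps g|+|\eps g|$, and let $\eps\to0^+$. The choice $G=\one_B$ shows
that $Y\subset L^1_{\rm loc}(\rn)$. Now, if \eqref{weight} holds and
$\|g\|_Y=1$, then
$$\int_{\rn}F^s|g|\le\int_{\rn}G^s\mc^{(u)}g\lesssim\|G\|_X^s.$$
Taking the supremum over $g$ proves (i).

For (ii), unless $w=0$ almost everywhere, $\mc^{(u)}w(x)$ is at least a
positive multiple of $(1+|x|)^{-n}$ and so is not integrable. Hence
\eqref{weight} holds for $G=\one_{\rn}$ and $F=m\one_{B(\zero,1)}$, for every
$m\in\mathbb N$. Let $m\to\infty$.
\end{proof}

\subsection{Generalized Herz Spaces}

A positive function $h$ is \emph{almost increasing} on an interval if
$h(t)\le Ch(t')$ there whenever $t\le t'$, and \emph{almost decreasing} if
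$1/h$ is almost increasing. For a positive function $\omega$ on $(0,\infty)$,
let
\begin{align*}
m_0(\omega)&:=\sup\{a:\ t^{-a}\omega(t)\text{ is almost increasing on }(0,1]\},\\
M_0(\omega)&:=\inf\{a:\ t^{-a}\omega(t)\text{ is almost decreasing on }(0,1]\},
\end{align*}
and define $m_\infty(\omega)$ and $M_\infty(\omega)$ in the same way on
$[1,\infty)$. The class $M(\mathbb R_+)$ consists of those $\omega$ for which
all four numbers are finite. They are then the Matuszewska--Orlicz indices of
$\omega$ (see \cite[Chapter 11]{Ma}).

\begin{definition}\label{herz}
Let $p,q\in(0,\infty)$ and $\omega\in M(\mathbb R_+)$. In the
\emph{homogeneous case}, let $I:=\mathbb Z$,
$A_k:=B(\zero,2^k)\setminus B(\zero,2^{k-1})$, $\omega_k:=\omega(2^k)$, and
$$\alpha:=\min\{m_0(\omega),m_\infty(\omega)\},\qquad
\beta:=\max\{M_0(\omega),M_\infty(\omega)\}.$$
In the \emph{inhomogeneous case}, let $I:=\mathbb Z_+$, redefine
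$A_0:=B(\zero,1)$ and $\omega_0:=1$, and let $\alpha:=m_\infty(\omega)$ and
$\beta:=M_\infty(\omega)$.

The \emph{local generalized Herz spaces}
$\dot{\mathcal K}^{p,q}_{\omega,\zero}(\rn)$ (homogeneous) and
$\mathcal K^{p,q}_{\omega,\zero}(\rn)$ (inhomogeneous) have the quasi-norm
$$\|f\|:=\bigg(\sum_{k\in I}\omega_k^q\|f\one_{A_k}\|_p^q\bigg)^{1/q}.$$
The \emph{global generalized Herz spaces} $\dot{\mathcal K}^{p,q}_\omega(\rn)$
and $\mathcal K^{p,q}_\omega(\rn)$ have the quasi-norm
$\sup_{\xi\in\rn}\|f(\cdot+\xi)\|$. As in \cite{LYH}, we assume $\alpha>-n/p$
and, for the global spaces, also $M_\infty(\omega)<0$. Finally, let
$$s_*:=\min\left\{1,p,\frac n{\beta+n/p}\right\},\qquad
r_*:=\max\left\{1,p,\frac n{\alpha+n/p}\right\}.$$
\end{definition}

\begin{theorem}\label{herzW}
Each of these four spaces is a ball quasi-Banach function space, and it has
$\mathrm W(s,r)$ for all $s\in(0,s_*)$ and $r\in(r_*,\infty]$.
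\end{theorem}

\begin{proof}
For a ball $B$, we have
$\|\one_B(\cdot+\xi)\one_{A_k}\|_p^p\lesssim\min\{2^{kn},|B|\}$, and for
$\xi=\zero$ the left side vanishes when $k$ is large. The conditions on the
indices therefore put $\one_B$ in the space. The other axioms are clear, using
monotone convergence for the third. Since \eqref{weight} is preserved when $F$
and $G$ are translated together, it suffices to prove $\mathrm W(s,r)$ for the
local spaces.

Let $v:=(p/s)'\in(u,\infty)$, and let $w\ge0$ vanish off $A_k$ with $\|w\|_v=1$.
Then
$$\left\|\one_{A_i}\mc^{(u)}w\right\|_v\lesssim
\begin{cases}2^{-(k-i)n/v},&i\le k,\\ 2^{-(i-k)n(1/u-1/v)},&i\ge k.\end{cases}$$
For $|i-k|\le1$, this is the boundedness of $\mc$ on $L^{v/u}(\rn)$. Otherwise
$\dist(A_i,A_k)\ge2^{\max\{i,k\}-2}$, so on $A_i$ we have
$$\mc^{(u)}w\lesssim2^{-n\max\{i,k\}/u}\|w\|_u
\lesssim2^{-n\max\{i,k\}/u}\,2^{kn(1/u-1/v)},$$
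and we multiply by $|A_i|^{1/v}$.

The conditions $s<s_*$ and $r>r_*$ give $n/v>s\beta$ and $n(1/u-1/v)>-s\alpha$.
By the definitions of $\alpha$ and $\beta$, there is thus an $\eps>0$ such that
$$\omega_k^s\left\|\one_{A_i}\mc^{(u)}w\right\|_v
\lesssim2^{-2\eps s|k-i|}\omega_i^s\qquad(i,k\in I).$$
Assume \eqref{weight}, and put $F_k:=\omega_k\|F\one_{A_k}\|_p$ and
$G_k:=\omega_k\|G\one_{A_k}\|_p$. Applying the H\"older inequality on each $A_i$
and taking the supremum over the above $w$, we get
$$F_k^s\lesssim\sum_{i\in I}2^{-2\eps s|k-i|}G_i^s
\lesssim\sup_{i\in I}\left(2^{-\eps|k-i|}G_i\right)^s.$$
Hence $F_k^q\lesssim\sum_{i\in I}2^{-\eps q|k-i|}G_i^q$. Summing over $k$
proves the theorem.
\end{proof}

\section{Atomic Characterizations}\label{s2}

In this section, we state the main theorem and prove its two halves. Neither of
the two underlying estimates involves $X$.

For $N\in\mathbb N$, $\phi\in\mathcal S(\rn)$, and $f\in\mathcal S'(\rn)$, let
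\begin{gather*}
p_N(\phi):=\sum_{|\gamma|\le N}\sup_{x\in\rn}(1+|x|)^N|\partial^\gamma\phi(x)|,\\
\mc_Nf(x):=\sup\{|f*\phi_t(y)|:\ p_N(\phi)\le1,\ t>0,\ |x-y|<t\}.
\end{gather*}
The function $\mc_Nf$ is lower semicontinuous and, for every $x\in\rn$,
\begin{equation}\label{pair}
|\langle f,\phi\rangle|\le p_N(\phi(x-\cdot))\,\mc_Nf(x).
\end{equation}

\begin{definition}\label{hardy}
Let $X$ be a ball quasi-Banach function space, $d\in\mathbb Z_+$, and
$\sigma\in(0,1]$.
\begin{enumerate}
\item[(i)] The \emph{Hardy space} $H_X(\rn)$ consists of all
$f\in\mathcal S'(\rn)$ with $\|f\|_{H_X(\rn)}:=\|\mc_Nf\|_X<\infty$.
\item[(ii)] An \emph{$(r,d)$-atom} on a ball $B$ is a function $b$ vanishing off
$B$ such that $\|b\|_r\le|B|^{1/r}$ and $\int b(x)x^\gamma\,dx=0$ for
$|\gamma|\le d$.
\item[(iii)] The \emph{atomic Hardy space} $H^{X,r,d,\sigma}(\rn)$ consists of
all sums $f=\sum_{j\in\mathbb N}\mu_jb_j$, convergent in $\mathcal S'(\rn)$,
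where $\mu_j\ge0$, $b_j$ is an $(r,d)$-atom on $B_j$, and
\begin{equation}\label{coef}
\bigg\|\bigg(\sum_j\mu_j^\sigma\one_{B_j}\bigg)^{1/\sigma}\bigg\|_X
\end{equation}
is finite. The quasi-norm of $f$ is the infimum of \eqref{coef} over such
representations.
\end{enumerate}
\end{definition}

The $(X,r,d)$-atoms and coefficients of \cite{LYH} are
$a_j=b_j/\|\one_{B_j}\|_X$ and $\lambda_j=\mu_j\|\one_{B_j}\|_X$, so (iii) is
exactly the atomic space used there. Put $d_s:=\lfloor n(1/s-1)\rfloor$.

\begin{theorem}\label{main}
Let $s\in(0,1]$ and $r\in(1,\infty]$. Let $X$ be a ball quasi-Banach function
space satisfying Assumption \ref{ass} or, more generally, having
$\mathrm W(s,r)$. Let $N>n/s$ and $d\ge d_s$ be integers. Then, for every
$\sigma\in(0,s]$,
$$H_X(\rn)=H^{X,r,d,\sigma}(\rn)$$
with equivalent quasi-norms.
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item[(i)] The case $\sigma=s$ contains \cite[Theorem 4.3.16]{LYH}, which further
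assumes the $\ell^s$-valued inequality for $\mc^{(\theta)}$ on $X$, for some
$\theta\in(0,s)$, and takes $d\ge\lfloor n(1/\theta-1)\rfloor$. We do not use
that inequality. Omitting it does not enlarge the class of spaces, since it
follows from $\mathrm W(s,r)$ and the estimate
$\int(\mc g)^{s/\theta}w\lesssim\int|g|^{s/\theta}\mc w$ of Fefferman and Stein
\cite{FS}. See \cite{SIN} for recent work on the converse direction.
\item[(ii)] The size of $N$ is left implicit in \cite[Theorem 4.3.16]{LYH}. Its
proof uses a maximal function characterization that its hypotheses provide for
$N>n/\theta$, and our range contains this one. Some lower bound is necessary.
If $N\le n$, then $\int\phi$ is unbounded on $\{p_N(\phi)\le1\}$, so
$\mc_Nb=\infty$ almost everywhere on $\{b\ne0\}$ for every atom $b$.
\end{enumerate}
\end{remark}

\subsection{Decomposition}

The first half of Theorem \ref{main} comes from the following pointwise
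statement.

\begin{proposition}\label{decomp}
Let $N\in\mathbb N$, $d\in\mathbb Z_+$, and $f\in\mathcal S'(\rn)$. Suppose that
$\mc_Nf<\infty$ almost everywhere and $\inf_{\rn}\mc_Nf=0$. Then there are
numbers $\mu_j\ge0$ and $(\infty,d)$-atoms $b_j$ on balls $B_j$ such that
$\langle f,\phi\rangle=\sum_j\mu_j\langle b_j,\phi\rangle$, with absolute
convergence, for every $\phi\in C_{\rm c}^\infty(\rn)$. Moreover, for every
$\sigma>0$,
\begin{equation}\label{point}
\sum_j\mu_j^\sigma\one_{B_j}\le C(\mc_Nf)^\sigma,
\end{equation}
where $C$ depends only on $n$, $N$, $d$, and $\sigma$.
\end{proposition}

Fix such an $f$. Increasing $d$, we may assume in this subsection that
$d\ge n+N$. Choose $\varphi\in C_{\rm c}^\infty(B(\zero,1/4))$ with
$\int\varphi R=R(\zero)$ for all polynomials $R$ of degree at most $d$. For
example, take a nonzero bump $\eta\ge0$ and let $\varphi:=\eta R_0$, where $R_0$
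represents evaluation at $\zero$ for the inner product $\int R_1R_2\eta$ on the
real polynomials of degree at most $d$.

In this subsection, $t$ and $\eps$ range over
$\mathbb D:=\{2^k:\ k\in\mathbb Z\}$, which carries counting measure. Put
\begin{gather*}
\psi_t:=\varphi_t-\varphi_{2t},\qquad P_tf:=\varphi_t*\varphi_t*f,\\
U(y,t):=f*\varphi_t(y),\qquad V(y,t):=U(y,t)+U(y,2t).
\end{gather*}
Then $\psi_t$ is supported in $B(\zero,t/2)$, its moments vanish up to order
$d$, and
\begin{equation}\label{tele}
\int_{\rn}\psi_t(x-y)V(y,t)\,dy=P_tf(x)-P_{2t}f(x).
\end{equation}

A \emph{Lipschitz region} is a set
$T=\{(y,t)\in\rn\times\mathbb D:\ t<\delta(y)\}$, where $\delta:\rn\to[0,\infty)$
is $1$-Lipschitz. Whenever $|x-y|<t/2$, we have
\begin{equation}\label{geom}
t\ge2\delta(x)\ \Longrightarrow\ (y,t)\notin T,\qquad
t\le\delta(x)/2\ \Longrightarrow\ (y,t)\in T.
\end{equation}
The \emph{tent} over a ball $B$ is $\widehat B:=\{(y,t):\ |y-x_B|+t<r_B\}$. A
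union of tents over balls that all omit a common point is a Lipschitz region,
with $\delta(y)=\sup_B(r_B-|y-x_B|)_+$ (and $\delta=0$ for the empty union).

For a measurable subset $E$ of a Lipschitz region, define
$$\pi_\eps(E)(x):=\sum_{t\ge\eps}\int_{\rn}\one_E(y,t)\psi_t(x-y)V(y,t)\,dy.$$
By \eqref{geom}, this sum is locally finite. All the analysis needed for
Proposition \ref{decomp} is in the next lemma.

\begin{lemma}\label{graph}
Let $T$ be a Lipschitz region.
\begin{enumerate}
\item[\rm(i)] For measurable $E\subset T$, the limit
$\pi(E):=\lim_{\eps\to0}\pi_\eps(E)$ exists in $\mathcal D'(\rn)$. For each
$\phi\in C_{\rm c}^\infty(\rn)$, the map $E\mapsto\langle\pi(E),\phi\rangle$ is a
complex measure on $T$.
\item[\rm(ii)] If $E\subset\widehat B$, then $\pi(E)$ is supported in
$\overline B$ and its moments vanish up to order $d$.
\item[\rm(iii)] If $|U|\le\lambda$ off $T$, then $f-\pi(T)$ is a bounded function
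and $\|f-\pi(T)\|_\infty\le9\|\varphi\|_1\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\langle\pi_\eps(E),\phi\rangle$ is the integral over
$E\cap\{t\ge\eps\}$ of
$$h(y,t):=V(y,t)\int_{\rn}\psi_t(x-y)\phi(x)\,dx.$$
By \eqref{geom}, $h$ vanishes on $T$ unless $t<2\max_{\supp\phi}\delta$ and
$\dist(y,\supp\phi)<t/2$. On this bounded set, $V(y,t)=O(t^{-n-N})$ by
\eqref{pair}, applied at a point where $\mc_Nf$ is finite. The integral in $x$
is $O(t^{d+1})$ by the Taylor formula. Thus $h=O(t)$ there, so $h$ is integrable
on $T$. This proves (i).

If $E\subset\widehat B$, each $\pi_\eps(E)$ is supported in $\overline B$ and has
vanishing moments up to order $d$. Both properties pass to the limit, which
gives (ii).

For (iii), fix $x$ and $\eps$, and let $t_0$ be the least element of $\mathbb D$
with $t_0\ge\max\{\eps,2\delta(x)\}$. By \eqref{geom}, the terms of
$\pi_\eps(T)(x)$ with $t\ge t_0$ vanish. In the others, write
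$\one_T=1-\one_{T^\complement}$ and use \eqref{tele}. This gives
\begin{align*}
P_\eps f(x)-\pi_\eps(T)(x)&=\int_{\rn}\varphi_{t_0}(x-y)U(y,t_0)\,dy\\
&\quad+\sum_{\eps\le t<t_0}\int_{\rn}\one_{T^\complement}(y,t)\psi_t(x-y)V(y,t)\,dy.
\end{align*}
By \eqref{geom}, the first integral involves only points off $T$, so its modulus
is at most $\|\varphi\|_1\lambda$. A term of the sum can be nonzero only if
$\delta(x)/2<t<2\delta(x)$, which allows at most two values of $t$. Since
$(y,t)\notin T$ implies $(y,2t)\notin T$, we have $|V|\le2\lambda$ off $T$, and
each of these terms is bounded by $4\|\varphi\|_1\lambda$. Hence
$\|P_\eps f-\pi_\eps(T)\|_\infty\le9\|\varphi\|_1\lambda$. As $P_\eps f\to f$ in
$\mathcal D'(\rn)$ when $\eps\to0$, (iii) follows.
\end{proof}

It remains to choose the tents.

\begin{proof}[Proof of Proposition \ref{decomp}]
For a dyadic cube $Q$ with center $c_Q$ and edge length $l(Q)$, let
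$B_Q:=B(c_Q,2\sqrt n\,l(Q))$. Then $Q\times\{l(Q)\}\subset\widehat{B_Q}$, and the
sets $B_Q$, $2B_Q$, and $\widehat{B_Q}$ increase with $Q$. For $j\in\mathbb Z$,
let
$$\Omega_j:=\{\mc_Nf>2^j\},\qquad
\mathcal Q_j:=\{Q\text{ dyadic}:\ 2B_Q\subset\Omega_j\},\qquad
T_j:=\bigcup_{Q\in\mathcal Q_j}\widehat{B_Q}.$$
The sets $T_j$ decrease. Their intersection is empty, since $(y,t)\in T_j$
implies $B(y,t)\subset\Omega_j$ and $\mc_Nf$ is finite almost everywhere.

If $(y,t)\notin T_j$, the dyadic cube of edge length $t$ containing $y$ is not
in $\mathcal Q_j$. So there is a $z\notin\Omega_j$ with $|y-z|<5\sqrt n\,t$. Then
$U(y,t)=f*\phi_t(z)$ for $\phi:=\varphi(\cdot+(y-z)/t)$, and $p_N(\phi)\lesssim1$.
Therefore
\begin{equation}\label{off}
|U|\lesssim2^j\quad\text{off }T_j.
\end{equation}

Since $\inf\mc_Nf=0$, we have $\Omega_j\ne\rn$, so each cube of $\mathcal Q_j$
lies in a maximal one. Let $B_{j,1},B_{j,2},\ldots$ list the balls $B_Q$ of the
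maximal cubes, if there are any. Then $T_j=\bigcup_i\widehat{B_{j,i}}$. If $Q$ is
maximal, its parent is not in $\mathcal Q_j$, and hence
$$2\sqrt n\,l(Q)\le\dist(x,\Omega_j^\complement)\le16\sqrt n\,l(Q)
\qquad(x\in B_Q).$$
For a given $x$, this leaves at most four edge lengths, with boundedly many
cubes for each. Thus
\begin{equation}\label{overlap}
\sum_i\one_{B_{j,i}}\lesssim\one_{\Omega_j}.
\end{equation}

We now pass from $T_{j+1}$ to $T_j$ by adding one tent at a time. Let
$$T_{j,0}:=T_{j+1},\qquad T_{j,i}:=T_{j,i-1}\cup\widehat{B_{j,i}},\qquad
g_{j,i}:=\pi(T_{j,i}\setminus T_{j,i-1}).$$
Each $T_{j,i}$ is a Lipschitz region containing $T_{j+1}$, and
$$g_{j,i}=[f-\pi(T_{j,i-1})]-[f-\pi(T_{j,i})].$$
So \eqref{off} and Lemma \ref{graph}(iii) give $\|g_{j,i}\|_\infty\le C_02^j$,
where $C_0$ depends only on $n$, $N$, and $d$. By Lemma \ref{graph}(ii), $g_{j,i}$
is $C_02^j$ times an $(\infty,d)$-atom on $B_{j,i}$. Estimate \eqref{point}
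follows from \eqref{overlap}, because
$$\sum_{j,i}2^{j\sigma}\one_{B_{j,i}}\lesssim\sum_j2^{j\sigma}\one_{\Omega_j}
\lesssim(\mc_Nf)^\sigma.$$

Finally, let $\phi\in C_{\rm c}^\infty(\rn)$ and $J\in\mathbb Z$. The sets
$T_{j,i}\setminus T_{j,i-1}$ with $j\ge J$ partition $T_J$. By Lemma
\ref{graph}(i),
$$\sum_{j\ge J}\sum_i\langle g_{j,i},\phi\rangle=\langle\pi(T_J),\phi\rangle,$$
with absolute convergence. Also, $\sum_{j<J}\sum_i|g_{j,i}|\lesssim2^J$ by
\eqref{overlap}, and $\|f-\pi(T_J)\|_\infty\lesssim2^J$ by \eqref{off} and Lemma
\ref{graph}(iii). Letting $J\to-\infty$ completes the proof.
\end{proof}

\subsection{Reconstruction}

The second half of Theorem \ref{main} needs one estimate for a single atom.

\begin{lemma}\label{atom}
Let $N>n/s$, and let $b$ be an $(r,d_s)$-atom on $B$. Then, for every
nonnegative $w\in L^1_{\rm loc}(\rn)$,
\begin{equation}\label{oneatom}
\int_{\rn}(\mc_Nb)^sw\lesssim|B|\inf_B\mc^{(u)}w.
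\end{equation}
\end{lemma}

\begin{proof}
Let $L:=n+d_s+1=\lfloor n/s\rfloor+1$, so that $n/s<L\le N$. If $p_N(\phi)\le1$,
$|x-y|<t$, and $|\gamma|\le N$, then
$$\left|\partial_z^\gamma[\phi_t(y-z)]\right|
\le2^Lt^{L-n-|\gamma|}(t+|x-z|)^{-L}.$$
Taking $\gamma=\zero$ and summing over dyadic annuli about $x$, we get
$\mc_Nb\lesssim\mc b$. Next take $|\gamma|=d_s+1=L-n$, and subtract from
$z\mapsto\phi_t(y-z)$ its Taylor polynomial of degree $d_s$ at $x_B$. For
$x\in S_k(B)$ with $k\ge2$, this gives
$$\mc_Nb(x)\lesssim r_B^{L-n}(2^kr_B)^{-L}\|b\|_1\lesssim2^{-kL}.$$
Since $s/r+1/u=1$, the H\"older inequality and the boundedness of $\mc$ on
$L^r(\rn)$ yield
\begin{align*}
\int_{\rn}(\mc_Nb)^sw
&\lesssim|B|^{s/r}\|w\one_{2B}\|_u+\sum_{k\ge2}2^{-kLs}\int_{2^kB}w\\
&\lesssim\bigg[1+\sum_{k\ge2}2^{k(n-Ls)}\bigg]|B|\inf_B\mc^{(u)}w.
\end{align*}
The series converges because $Ls>n$.
\end{proof}

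The two halves now combine as follows.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{transfer}(i), $X$ has $\mathrm W(s,r)$. Given $\mu_j\ge0$ and
$(r,d)$-atoms $b_j$ on $B_j$, put
$$F:=\bigg[\sum_j(\mu_j\mc_Nb_j)^s\bigg]^{1/s},\qquad
G:=\bigg(\sum_j\mu_j^s\one_{B_j}\bigg)^{1/s}.$$
Summing \eqref{oneatom} shows that $F$ and a constant multiple of $G$ satisfy
\eqref{weight}. As $\sigma\le s\le1$, it follows that
\begin{equation}\label{synth}
\bigg\|\sum_j\mu_j\mc_Nb_j\bigg\|_X\le\|F\|_X\lesssim\|G\|_X
\le\bigg\|\bigg(\sum_j\mu_j^\sigma\one_{B_j}\bigg)^{1/\sigma}\bigg\|_X.
\end{equation}
Suppose the right side is finite. Then $\sum_j\mu_j\mc_Nb_j$ is finite at some
point, so $\sum_j\mu_jb_j$ converges in $\mathcal S'(\rn)$ by \eqref{pair}. Its
sum $f$ satisfies $\mc_Nf\le\sum_j\mu_j\mc_Nb_j$. Thus \eqref{synth} gives
$\|f\|_{H_X(\rn)}\lesssim\|f\|_{H^{X,r,d,\sigma}(\rn)}$.

Conversely, let $f\in H_X(\rn)$. Then $\mc_Nf$ is finite almost everywhere, and
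its infimum is zero by Lemma \ref{transfer}(ii). Proposition \ref{decomp}
provides $(\infty,d)$-atoms, which are also $(r,d)$-atoms, and coefficients for
which \eqref{coef} is at most a constant times $\|f\|_{H_X(\rn)}$. By the
previous paragraph, the resulting series converges in $\mathcal S'(\rn)$. Its sum
agrees with $f$ on $C_{\rm c}^\infty(\rn)$ and hence equals $f$.
\end{proof}

\section{Molecular Characterizations}\label{s3}

The reconstruction above uses atoms only through \eqref{oneatom}. In this
section, we extend that estimate to molecules.

\begin{definition}
Let $\tau>0$. An \emph{$(r,d,\tau)$-molecule} on a ball $B$ is a function $m$
such that $\|m\one_{S_k(B)}\|_r\le2^{-k\tau}|B|^{1/r}$ for $k\in\mathbb Z_+$ and
$\int m(x)x^\gamma\,dx=0$ for $|\gamma|\le d$.
\end{definition}

The following result contains \cite[Theorem 4.5.10]{LYH}.

\begin{theorem}\label{mol}
If $\tau>n(1/s-1/r)$, then Theorem \ref{main} remains true when the atoms in
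Definition \ref{hardy}(iii) are replaced by $(r,d,\tau)$-molecules.
\end{theorem}

\begin{proof}
Atoms are molecules, so it suffices to prove \eqref{oneatom} for a molecule $m$.
By translation and dilation, assume $B=B(\zero,1)$. Let $\rho:=\tau+n/r$, so that
$\rho>n/s\ge n+d_s$. Choose bounded functions $\{e_\gamma\}_{|\gamma|\le d_s}$
that vanish off $B$ and are biorthogonal to the monomials
$\{x^\gamma\}_{|\gamma|\le d_s}$. For $k\in\mathbb Z_+$, put
$$R_k:=\sum_{|\gamma|\le d_s}2^{-k(n+|\gamma|)}e_\gamma(2^{-k}\cdot)
\int_{2^kB}m(x)x^\gamma\,dx,\qquad m_k:=m\one_{2^kB}-R_k,$$
and let $m_{-1}:=R_{-1}:=0$. The moments of $m_k$ vanish up to order $d_s$. By the
cancellation of $m$ and the H\"older inequality,
$$\left|\int_{2^kB}m(x)x^\gamma\,dx\right|
\le\sum_{l>k}\int_{S_l(B)}|m(x)x^\gamma|\,dx\lesssim2^{k(n+|\gamma|-\rho)}.$$
Hence $|R_k|\lesssim2^{-k\rho}\one_{2^kB}$ and $m_k\to m$ in $L^1(\rn)$. Moreover,
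$$m_k-m_{k-1}=m\one_{S_k(B)}-R_k+R_{k-1}$$
is $C2^{-k\rho}$ times an $(r,d_s)$-atom on $2^kB$. Lemma \ref{atom} now gives
$$\int_{\rn}(\mc_Nm)^sw\lesssim\sum_{k\ge0}2^{-k\rho s}|2^kB|\inf_{2^kB}\mc^{(u)}w
\lesssim|B|\inf_B\mc^{(u)}w,$$
because $\rho s>n$.
\end{proof}

\section{Generalized Herz--Hardy Spaces}\label{s4}

We end by applying the preceding results to the four Herz spaces at once.

\begin{theorem}\label{herzhardy}
Let $X$ be one of $\dot{\mathcal K}^{p,q}_{\omega,\zero}(\rn)$,
$\dot{\mathcal K}^{p,q}_\omega(\rn)$, $\mathcal K^{p,q}_{\omega,\zero}(\rn)$, and
$\mathcal K^{p,q}_\omega(\rn)$, under the assumptions of Definition \ref{herz}.
Let $s\in(0,s_*)$ and $r\in(r_*,\infty]$, and let $N>n/s_*$ and
$d\ge\lfloor n(1/s_*-1)\rfloor$ be integers. Then
$$H_X(\rn)=H^{X,r,d,s}(\rn)$$
with equivalent quasi-norms. If $\tau>n(1/s_*-1/r)$, the same holds with
$(r,d,\tau)$-molecules in place of atoms.
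\end{theorem}

\begin{proof}
Choose $s_0\in(s,s_*)$ so close to $s_*$ that
$\lfloor n/s_0\rfloor=\lfloor n/s_*\rfloor$ and, in the molecular case,
$\tau>n(1/s_0-1/r)$. Then $N>n/s_0$ and $d\ge d_{s_0}$. By Theorem \ref{herzW},
$X$ has $\mathrm W(s_0,r)$. Apply Theorems \ref{main} and \ref{mol} with
$(s_0,s)$ in place of $(s,\sigma)$.
\end{proof}

\begin{remark}
Theorem \ref{herzhardy} contains
\cite[Theorems 4.3.3, 4.3.14, 4.5.2, and 4.5.9]{LYH} and their inhomogeneous
versions in \cite[Subsections 8.1.3 and 8.1.5]{LYH}. Those results require
$s<\min\{s_*,q\}$, $d\ge\lfloor n(1/s-1)\rfloor$, and $\tau>n(1/s-1/r)$, whereas
none of our conditions involves $q$. Our range of $N$ is that of the maximal
function characterizations in \cite{LYH}, apart from the condition $N>n$, which
is necessary by Remark \ref{rem}(ii).
\end{remark}

\section*{Abstract}

We give a short, self-contained proof of the atomic characterization, due to Li,
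Yang, and Huang, of Hardy spaces associated with ball quasi-Banach function
spaces and with local and global generalized Herz spaces. Each bounded atom is
the difference of two functions controlled by one estimate above a Lipschitz
graph. The converse follows from one weighted inequality for a single atom. The
argument also gives the molecular characterization and, for Herz spaces, removes
all dependence of the admissible exponents on $q$.

\end{document}
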